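# The maximum of a biased branching random walk on a Galton–Watson tree, up to bounded fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Gantert, Geldbach and Shi found the linear speed of the maximal height of a λ-biased branching random walk on a Galton–Watson tree, and asked for the second-order term. We determine the maximal height up to $O(1)$ for almost every tree. There are five regimes. In the main one the correction is $-\frac{3}{2\theta}\log n$.

## 1. Introduction

Let $\omega$ be a Galton–Watson tree with law GW, root $o$ and offspring variable $\kappa\ge1$, where $\nu=\mathbb E\kappa\in(1,\infty)$. A vertex $x$ has height $|x|$, parent $x_-$, $\kappa_x$ children and descendant subtree $\omega_x$. Level $k$ has $Z_k$ vertices.

Fix $\lambda>0$. From $x\ne o$, the λ-biased walk $S$ steps down to $x_-$ with probability $\lambda/(\lambda+\kappa_x)$, and up to each child with probability $1/(\lambda+\kappa_x)$. From $o$ it steps to a uniform child.

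The branching random walk starts with one particle at $o$. Each particle has $j$ children with probability $\mu_j$, and each child takes an independent step of the walk. We assume $\mu_0=0$ and $m=\sum j\mu_j\in(1,\infty)$. Let $M_n$ be the maximal height in generation $n$. We write $P_\omega$ for the quenched law and $\mathbb P$ for the annealed law.

### Previous results

Let $I_\lambda$ be the speed-up rate function of $|S_n|/n$, from [2]. Berestycki, Gantert, Geldbach and Shi [1, Theorem 1.1] proved that almost surely
$$M_n/n\to v_{\lambda,m}:=\sup\{a\le1:I_\lambda(a)\le\log m\}.$$
Their first open question asks for the behaviour of $M_n-v_{\lambda,m}n$. To my knowledge, $o(n)$ is the best previous bound. The same question is stated as open for free products in [3].

Finer results are known in other settings. On $\mathbb R$, the $\frac32\log n$ correction with tightness is in [4], convergence in law is in [5], and Bramson [6] found a $\log\log n$ correction in a boundary case. The logarithmic correction for Fisher–KPP equations on homogeneous trees is in [8]. Quenched tightness on $\mathbb Z$ with random branching rates is in [9].

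### The result

Put $\zeta=\mathbb E[\kappa/(\kappa+\lambda)]$ and $m_*=1/\zeta$. By [1], $v_{\lambda,m}<1$ exactly when $m<m_*$. If $\lambda\le\nu$, put $m_c=1$. If $\lambda>\nu$, put
$$m_c=(\lambda/\nu)^{a_c},\qquad \frac1{a_c}=\frac{\lambda+1}{\lambda-1}+\frac{2\lambda\,\mathbb E[\kappa(\kappa-1)]}{\nu(\lambda-1)(\lambda-\nu)}\in(1,\infty].$$
We will see that $m_c<m_*$.

**Theorem.** *Assume $\sum j^2\mu_j<\infty$ and let $v=v_{\lambda,m}$. If $m<m_*$, then $\theta=I_\lambda'(v)$ exists and is positive. For GW-almost every $\omega$, the following hold under $P_\omega$.*

**(a)** *If $1<m<m_c$, then $M_n-vn$ is tight.*

**(b)** *If $m=m_c>1$ and $\kappa$ has moments of all orders, then $M_n-vn+\frac1{2\theta}\log n$ is tight.*

**(c)** *If $m_c<m<m_*$, then $M_n-vn+\frac3{2\theta}\log n$ is tight.*

**(d)** *If $m=m_*$, then $M_n=n-\frac2{\log2}\log\log n+O(1)$ almost surely.*

**(e)** *If $m>m_*$, then $n-M_n$ is almost surely eventually constant.*

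*In (a) and (b), $\theta=\log(\lambda/\nu)$ and $v=\log m/\log(\lambda/\nu)$.*

For $\lambda\le\nu$, which includes simple random walk, part (c) applies whenever $v<1$. The only hypotheses added to those of [1] are the finite variance of $\mu$ and, at the single value $m=m_c$, the moments of $\kappa$. We do not prove convergence in law.

**Method and credit.** We cut tilted annealed paths into independent blocks, as in Ornstein–Zernike theory for random potentials [10, 11]. The barrier estimates follow the approach on $\mathbb R$ [12, 13], and the Feynman–Kac lower bound follows Bramson [7]. The repeated squaring behind (d) is from [6]. The coefficients $0,\frac12,\frac32$ also occur at the transition from pushed to pulled fronts; see [14].

Two further ingredients handle the random tree. Inequality (7) controls particles that use the environment explored by a given path. Section 5.3 turns annealed tail estimates into tightness for almost every tree.

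## 2. Preliminaries

Positive constants $c,C$ depend only on the model, while $c_\omega,C_\omega$ may also depend on the tree. We write $P_x$ for the quenched law from $x$. The hitting times of a vertex $x$ and of level $k$ are $T_x$ and $T_k$.

A star denotes the **killed** process, in which the root has the same transition rule as the other vertices and a step down from it is fatal. The descendants of a particle at $x\neq o$ that stay in $\omega_x$ form a killed process on $\omega_x$. We use the many-to-one formula without comment.

An **explored path** $\gamma$ of duration $t$ is a trajectory $(x_0=o,\dots,x_t)$, in Ulam–Harris labels, together with the offspring numbers of the vertices in $R(\gamma)=\{x_0,\dots,x_{t-1}\}$. Given $\gamma$, the subtrees rooted at children of $R(\gamma)$ that lie outside $R(\gamma)$ are i.i.d. with law GW.

### A Feynman–Kac bound

The function $\varphi(p)=1-\sum_j\mu_j(1-p)^j$ is concave and increasing on $[0,1]$, and
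$$\max(p,\,mp-Cp^2)\le\varphi(p)\le mp-cp^2.$$
Hence $\varphi(p)\ge mp\,e^{-C_0\varphi(p)}$ for some $C_0$.

For a target height $k$, let $u_j(x)=P_x(M_j\ge k)$. Then $u_{j+1}(x)=\varphi(E_xu_j(S_1))$. Iterating gives, for the original and for the killed process,
$$u_n(o)\ge m^nE_o\Big[\exp\Big(-C_0\sum_{j<n}u_{n-j}(S_j)\Big);\ |S_n|\ge k\Big].\tag{1}$$

### Travel along a fixed ray

For $0<\sigma\le1$, let $F(\sigma)=E[\sigma^{T_1};T_1<\infty]$ for the nearest-neighbour walk on $\mathbb Z$ that steps up with probability $1/(1+\lambda)$. Let $x\wedge y$ be the last common ancestor of $x$ and $y$. In every environment,
$$P_x(T_y\le r)\le(r+1)\,\sigma^{-r}F(\sigma)^{|y|-|x\wedge y|-1}.\tag{2}$$
This is trivial if $y=x\wedge y$. Otherwise, take a union bound over the last visit to $x\wedge y$ before $T_y$. After the next step, the steps along the segment to $y$ are those of the above walk on $\mathbb Z$, and side excursions only add time. Markov's inequality gives (2).

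### From positive probability to probability one

**Lemma 1.** *Let $(a_n)$ have bounded increments.*

1. *If $\chi(\omega)=\liminf_nP^*_\omega(M_n\ge a_n)$ has positive mean, then $\lim_{y\to\infty}\limsup_nP_\omega(M_n<a_n-y)=0$ almost surely.*
2. *If $\mathbb P^*(\inf_n(M_n-a_n)>-\infty)>0$, then this event has $\mathbb P$-probability one.*

*Proof.* Reveal $\kappa_x$ only when a step is taken from $x$. There are infinitely many times at which $M_n$ sets a strict record, and at such times the subtrees of the highest particles are unrevealed.

Fix $K$. At each record time, with conditional probability at least $c_K>0$, there is a record $K$ steps later that is attained at $K$ distinct vertices. So at some finite stopping time there are particles at vertices $x_1,\dots,x_K$ whose subtrees are i.i.d. with law GW.

By Fatou's lemma, the limit in part 1 is at most $E_\omega\prod_i(1-\chi(\omega_{x_i}))$, which has mean $(1-\mathbb E\chi)^K$. Let $K\to\infty$. Part 2 follows from the same $K$ independent trials. ∎

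## 3. Renewal structure

A **bridge** is an explored path of the killed walk whose last vertex is visited for the first time. Write $\tau$ for its duration and $L$ for its final height. Bridges are concatenated by placing the second in the subtree at the endpoint of the first. Annealed probabilities multiply under concatenation.

A time $0<j<\tau$ is a cut time if the edge $x_{j-1}x_j$ is crossed only once. A **block** is a bridge of positive duration with no cut time. Every bridge factors uniquely into blocks.

**Lemma 2.** *For $s\in(0,1)$ there is a unique $\theta>0$ such that*
$$\mathbb Q(\gamma)=\mathbb P^*(\gamma)s^{\tau}e^{\theta L}$$
*is a probability on blocks. Under $\mathbb Q$, $\tau$ has an exponential moment. Moreover,*
$$\mathbb E^*s^{T_k}\le e^{-\theta k},\qquad e^\theta F(s)<1.\tag{3}$$

*Proof.* Let $b_k$ and $\iota_k$ be the sums of $\mathbb P^*(\gamma)s^\tau$ over bridges and over blocks of height $k$, respectively.

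Call the segment from $o$ to the endpoint the spine. Let $n_i$ count the steps from its level $i$ to its level $i-1$, so that $n_0=n_k=0$. There are $\prod_{i<k}\binom{n_i+n_{i+1}}{n_i}$ spine paths with these counts.

An up-step from a spine vertex $x$, together with the side excursions preceding it, has weight
$$\mathsf a=\frac{s}{\lambda+\kappa_x-s\sum_yE_ys^{T_x}}\le\frac s{1+\lambda},$$
where $y$ runs over the $\kappa_x-1$ children off the spine. A down-step has weight $\lambda\mathsf a$. Summing over spines and averaging gives $b_k=\mathsf K^k(0,0)$, where
$$\mathsf K(i,j)=\binom{i+j}{i}\lambda^{(i+j)/2}\,\mathbb E[\kappa\,\mathsf a^{i+j+1}],\qquad i,j\ge0.$$

This kernel is symmetric with positive entries. Its entries are summable because $2s\sqrt\lambda<1+\lambda$. So it is compact on $\ell^2$, and its norm is attained at a strictly positive vector, unique up to scaling. Define $e^{-\theta}=\|\mathsf K\|$. Then $b_k\le e^{-\theta k}$ and $b_{2k}\ge ce^{-2\theta k}$. Since $b_k\le s^k/(1-s)$, we have $\theta>0$.

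Blocks are the bridges with $n_1,\dots,n_{k-1}\ge1$. Thus $\iota_k\le C\|\mathsf K'\|^k$, where $\mathsf K'$ is the restriction to indices at least $1$. Its norm is attained at a vector vanishing at $0$, so $\|\mathsf K'\|<\|\mathsf K\|$. The identity $\sum b_kz^k=(1-\sum\iota_kz^k)^{-1}$ now forces $\sum\iota_ke^{\theta k}=1$, and $L$ has an exponential tail under $\mathbb Q$.

By Hölder's inequality, replacing $s$ by $s^{1-\varepsilon}$ replaces $\iota_k$ by at most $\iota_k^{1-\varepsilon}\nu^{\varepsilon k}$. Hence $\tau$ also has an exponential moment.

The first part of (3) follows from $\mathbb E^*s^{T_k}\le b_k$. For the second, let $\alpha_-<1<\alpha_+=1/F(s)$ solve $s(\alpha+\lambda/\alpha)=1+\lambda$. Put $f(i)=\alpha_+^{i+1}-\alpha_-^{i+1}$, so that $f(-1)=0$ and $f(i+1)\ge\alpha_+f(i)$.

Given the explored past, the walk steps up with probability at least $1/(1+\lambda)$. At its first visit to a level, this probability is $\zeta>1/(1+\lambda)$. So $s^nf(|S_n|)$ is an annealed submartingale that gains a fixed factor $1+\varepsilon$ in conditional mean at each such visit. Optional stopping gives $f(k)\mathbb E^*s^{T_k}\ge(1+\varepsilon)^kf(0)$. Therefore $e^{-\theta}\ge(1+\varepsilon)F(s)$. ∎

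For $\lambda>\nu$, put $\Sigma(x)=\sum_{y\in\omega_x}\lambda^{|x|-|y|}$, which has mean $\lambda/(\lambda-\nu)$. The walk is then positive recurrent. The return-time and gambler's-ruin formulas give
$$E_xT_{x_-}=2\Sigma(x)-1,\qquad P^*_\omega(T_x<\infty)=\frac{\lambda-1}{\lambda^{|x|+1}-1}\in\big[(1-\lambda^{-1})\lambda^{-|x|},\ \lambda^{-|x|}\big].\tag{4}$$

**Lemma 3.** *Let $\lambda>\nu$ and $\theta_1=\log(\lambda/\nu)$. Then $\mathbb Q_1(\gamma)=\mathbb P^*(\gamma)e^{\theta_1L}$ is a probability on blocks. Under it, $L$ has an exponential moment and $EL/E\tau=a_c$. If $a_c>0$, then $E[\tau e^{\varepsilon L}]<\infty$ for some $\varepsilon>0$. If $\kappa$ has all moments, so do $\Sigma$ and $\tau$.*

*Proof.* At $s=1$, recurrence gives $\mathsf a=1/(1+\lambda)$. A spine path with $i$ up-steps and $j$ down-steps therefore has total weight $(\frac\lambda{1+\lambda})^i(\frac1{1+\lambda})^j$. This is the law of a regeneration block of an upward-biased walk on $\mathbb Z$. Its number of steps $N$ has an exponential moment, and $EN/EL=(\lambda+1)/(\lambda-1)$.

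Given the spine path, the spine offspring numbers $\hat\kappa$ are size-biased and the side subtrees have law GW. Each spine step is preceded by a geometric number of side excursions, with mean $(\hat\kappa-1)/(1+\lambda)$. By (4),
$$E[\tau\mid\text{spine path}]=N\Big(1+\frac{2\lambda\,\mathbb E[\kappa(\kappa-1)]}{\nu(\lambda+1)(\lambda-\nu)}\Big).$$
This proves everything except the last assertion.

If $\kappa$ has all moments, then $Z_k/\nu^k$ is bounded in every $L^p$, so $\Sigma$ has all moments. By Minkowski's inequality, it remains to show that the lifetime of the killed walk has all annealed moments.

Let $h=\lceil A\log t\rceil$. The killed walk reaches level $h$ with probability at most $(\nu/\lambda)^h$. Outside an event of probability smaller than every power of $1/t$, we have $\max_{|x|\le h}\Sigma(x)\le\sqrt t$. In that case the expected lifetime from any vertex below level $h$ is at most $2h\sqrt t$. Survival below level $h$ for time $t$ then has probability at most $Ce^{-c\sqrt t/h}$. Since $A$ is arbitrary, the claim follows. ∎

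**Lemma 4.** *In Lemma 2, put $\beta=-\log s$ and $v=E_{\mathbb Q}L/E_{\mathbb Q}\tau$. Then $J(\beta)=\theta v-\beta$ is an increasing bijection from $(0,\infty)$ onto $(\log m_c,\log m_*)$.*

*Proof.* The pair $(L,\tau)$ takes the values $(1,1)$, $(1,3)$ and $(2,4)$ with positive probability. By the implicit function theorem, $\theta$ is smooth in $\beta$, with
$$\theta'=1/v,\qquad\theta''=-\operatorname{Var}(\tau-L/v)/EL<0.$$
Hence $v'>0$ and $J'=\theta v'>0$.

*The limit $s\to0$.* Blocks of duration $1$ have total mass $\zeta se^\theta\le1$. Any other block has $j\ge1$ down-steps, $L\le j+1$ and $\tau=L+2j$. Therefore
$$E(\tau-L)\le\sum_{j\ge1}2j(j+1)s^{2j}\zeta^{-j-1}=O(s^2).$$
So $v=1-O(s^2)$ and $\zeta se^\theta\to1$, which gives $J\to\log m_*$.

*The limit $s\to1$ when $\lambda\le\nu$.* For $\lambda'<\lambda$, the $\lambda'$-biased walk is transient [15]. Comparing effective conductances gives $\mathbb P^*(T_k<\infty)\ge c_{\lambda'}(\lambda'/\lambda)^k$. By (3), $\theta\to0$, so $J\to0$.

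*The limit $s\to1$ when $\lambda>\nu$.* The identity $E_{\mathbb Q_1}[s^\tau e^{(\theta-\theta_1)L}]=1$ shows that $\theta\downarrow\theta_1$. Lemma 3 gives $v\to a_c$, by dominated convergence if $a_c>0$ and by Fatou's lemma otherwise. ∎

**Choice of parameters.** In case (c), choose $s$ with $J=\log m$. In cases (a) and (b), take $s=1$, $\mathbb Q=\mathbb Q_1$, $\theta=\theta_1$ and $v=\log m/\theta$. In all three cases,
$$m=se^{\theta v}.$$

We prove (a)–(c) with these $v$ and $\theta$. It then follows from [1] that $v=v_{\lambda,m}$ and $I_\lambda(v)=\log m$. Varying $m$ and using $J'=\theta v'$ gives $I_\lambda'(v)=\theta$. This includes $m=m_c$, where both one-sided derivatives equal $\theta_1$.

## 4. Estimates for $m<m_*$

Along a path, put $V(j)=\theta(vj-|x_j|)$. Give a bridge the weight $W(\gamma)=\mathbb P^*(\gamma)s^\tau e^{\theta L}$. With i.i.d. blocks $\gamma_1,\gamma_2,\dots$ of law $\mathbb Q$,
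$$m^\tau\mathbb P^*(\gamma)=e^{V(\tau)}W(\gamma),\qquad W(\mathcal B)=\sum_N\mathbb Q(\gamma_1\cdots\gamma_N\in\mathcal B).\tag{5}$$
Reversing the order of the blocks preserves $W$. Write $t_i=\tau_1+\dots+\tau_i$ and $\xi_i=\theta(v\tau_i-L_i)$. The mean of $\xi_i$ is negative in case (a) and zero in cases (b) and (c).

### 4.1 Particles in an explored environment

In case (c), use (3) to choose $\sigma\in(s,1)$ with $e^\theta F(\sigma)<1$. In cases (a) and (b), take $\sigma=1$, so that $e^\theta F(\sigma)=1/\nu<1$. Let $d$ be the graph distance. Then (2) gives $q<1$ such that, in every environment,
$$m^rP_x(T_y\le r)\le C\epsilon_r\,q^{d(x,y)}e^{\theta(vr-|y|+|x|)}.\tag{6}$$
Here $\epsilon_r=q^r$ in case (c), and $\epsilon_r=r+1$ in cases (a) and (b).

Let $\bar u(n,k)=\mathbb P^*(M_n\ge k)$. For either process, any explored path $\gamma$ and any $x\in R=R(\gamma)$,
$$\mathbb E[u_j(x)\mid\gamma]\le C\sum_{y\in R}\ \sum_{r=d(x,y)}^{j}\epsilon_r\,q^{d(x,y)}e^{\theta(vr-|y|+|x|)}\,\bar u(j-r-1,k-|y|-1).\tag{7}$$
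For $r=j$, the last factor means $\mathbf 1\{|y|\ge k\}$, which is at most $e^{\theta(|y|-k)}$.

To prove (7), consider the last time $r$ at which a successful lineage is in $R$, and let $y$ be its position then. If $r<j$, the lineage next steps to a child of $y$ outside $R$ and stays in that child's subtree. Bound the first part by the deterministic estimate (6), and average over the unexplored subtree.

### 4.2 Random walk estimates

We use two standard ballot estimates for a centred, nondegenerate walk $U$ with finite variance; see [16] and [12]. For $z,h\ge0$,
$$P\big(\min_{i\le N}U_i\ge-z\big)\asymp1\wedge\frac{1+z}{\sqrt N},\qquad P\big(\min_{i\le N}U_i\ge-z,\ U_N+z\le h\big)\le\frac{C(1+z)(1+h)^2}{N^{3/2}}.\tag{8}$$

**Lemma 5.** *In cases (b) and (c), let $U_i=\pm(\xi_1+\dots+\xi_i)$, with either sign.*

1. *$\mathbb Q\big(U_i\ge-2\log(1+t_i)\text{ for all }i\le N\big)\le C/\sqrt N$.*
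2. *There is $K$ such that, for every $A\ge1$, all large $N$ and $0\le z\le N^{1/3}$, the following event has probability at least $c_A(1+z)/\sqrt N$:*
$$U_i+z\ge i^{1/7}-K\ \text{ and }\ \tau_i\le Ki^{1/8}\ \text{ for all }i\le N,\qquad U_N\in[A\sqrt N,(A+1)\sqrt N].$$

*Proof.* 1. Let $j$ be a time at which $U$ attains its minimum on $[0,N]$. On the event in question, either $t_j>j^2$ or $U_j\ge-4\log(1+j)$. For fixed $j$, the first alternative has probability $O(j^{-2})$. For the second, apply (8) to the first $j$ steps reversed. In both cases apply (8) to the remaining steps. The total is at most
$$C\sum_{j=0}^N(1+j)^{-5/4}(N-j+1)^{-1/2}\le C/\sqrt N.$$

2. Let $H=\{\min_{i\le N}U_i\ge-z\}$, $p=(1+z)/\sqrt N$ and $N'=\lfloor N/2\rfloor$. Then $\mathbb Q(H)\ge cp$. For $i\le N'$, the Markov property and (8) give
$$\mathbb Q(H,\ U_i+z<i^{1/7})\le Cp\,i^{3/7-3/2},\qquad\mathbb Q(H,\ \tau_i>Ki^{1/8})\le Cp\,i\,\mathbb Q(\tau>Ki^{1/8})^{1/2}.$$
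The first bound is needed only for $i>K^7$. Both sums over $i$ are therefore small multiples of $p$ when $K$ is large.

Also, for large $N$,
$$\mathbb Q\big(H,\ U_{N'}+z\notin[\sqrt N/K,K\sqrt N]\big)\le Cp/K.$$
The lower end follows from (8). The upper end follows from $E[U_{N'}+z;H]\le C(1+z)$, which holds by optional stopping and the integrability of ladder heights.

Fix $K$ large. With probability at least $cp$, the requirements hold up to time $N'$ and $U_{N'}+z$ lies in the last interval. By Donsker's theorem, with conditional probability at least $c_A$ the process $U+z$ then stays above $\sqrt N/(2K)$ and $U_N$ lies in the required window. The remaining conditions on $\tau_i$ fail with probability $o(1)$. ∎

**Lemma 6.** *In case (c), the bridges of duration $t\ge1$ and height $k$ have total weight at most $C/\sqrt t$.*

*Suppose that $t$ is large, $k\equiv t\pmod2$ and $\theta|vt-k|\le\sqrt t$. Then, for a constant $A'$, those with $|V|\le A'\sqrt t$ throughout and all block durations at most $t^{1/9}$ have weight at least $c/\sqrt t$.*

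*Proof.* Take $\varepsilon$ small. Except with exponentially small probability, $t_{\lfloor\varepsilon t\rfloor}<t$ and at least $ct$ of the first $\lfloor\varepsilon t\rfloor$ blocks have height $1$. Condition on all block heights. This determines the only possible number of blocks. The durations of the blocks of height $1$ are i.i.d. and nondegenerate, so the concentration-function inequality gives the upper bound.

The vector $(L,(\tau-L)/2)$ is aperiodic in $\mathbb Z^2$, since it takes the values $(1,0)$, $(1,1)$ and $(2,1)$. By the local limit theorem, $N$ blocks have total height $k$ and duration $t$ with probability at least $c/t$, whenever $|N-t/E\tau|\le\sqrt t$.

Split these $N$ blocks into two halves. The sum over either half has point probabilities at most $C/t$. Apply Kolmogorov's inequality and the tail bound on $\tau$ to the other half, reading the second half backwards. The excluded bridges contribute at most $(C/A'^2+o(1))/t$. Choose $A'$ large and sum over $N$. ∎

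### 4.3 A barrier

Given $n$, $k$ and $\rho\in\{3/2,2\}$, put $n_0=1+2/(\theta v)$ and
$$g(j)=k-v(n-j)+\frac\rho\theta\log\Big(1+\frac{n-j}{n_0}\Big).$$
This function is increasing, and $g(n)=k$. Suppose $g(0)>0$. If $M_n\ge k$, some lineage first has height at least $g(j)$ at a time $1\le j\le n$. It is then at the new height $\lceil g(j)\rceil$. Directly from the definition of $g$,
$$V(i)\ge-\theta g(0)\quad(i<j),\qquad V(j-i)-V(j)\ge-2\log(1+i)\quad(i\le j),\tag{9}$$
$$e^{V(j)}\le m^je^{-\theta g(j)}\le Ce^{\theta(vn-k)}(n-j+1)^{-\rho}.\tag{10}$$

## 5. Proof of (c)

Put
$$z(n,k)=\theta(k-vn)+\tfrac32\log(n+1),\qquad\psi(z)=(1+z^+)e^{-z},\qquad\Psi(n,k)=\psi(z(n,k)).$$
The function $\psi$ is decreasing and submultiplicative. So, for $0\le r\le n$ and $h\ge-r$,
$$\Psi(n-r,k-h)\le C(r+1)^{5/2}e^{-\theta(vr-h)}\Psi(n,k).\tag{11}$$

### 5.1 Upper estimate

**Proposition 7.** *For all $n,k$, we have $\bar u(n,k)\le C\Psi(n,k)$.*

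*Proof.* We may assume that $z=z(n,k)$ is large. Use the barrier with $\rho=3/2$, for which $0<\theta g(0)\le z$.

Consider the bridges that first cross it at time $j$, and let $N=\lfloor\varepsilon j\rfloor$. Apart from weight $Ce^{-cj}$, they have more than $2N$ blocks, and their first $N$ and last $N$ blocks each have total duration at most $j/4$.

By (9), we can apply (8) to the first $N$ blocks and Lemma 5(1) to the last $N$ blocks reversed. Lemma 6 applies to the middle. The total weight is at most $C(1+z)j^{-3/2}$. By (5) and (10),
$$\bar u(n,k)\le C(1+z)e^{-z}\sum_{j=1}^n\Big(\frac{n+1}{j(n-j+1)}\Big)^{3/2}\le C\psi(z).\qquad∎$$

Inserting this and (11) in (7) gives, for either process and $x\in R(\gamma)$,
$$\mathbb E[u_j(x)\mid\gamma]\le C\,\Psi(j,k-|x|)\sum_{y\in R(\gamma)}q^{d(x,y)}.\tag{12}$$

### 5.2 Lower estimate

**Proposition 8.** *If $n$ is large and $z(n,k)\le n^{1/4}$, then*
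$$\mathrm{GW}\big(P_\omega^*(M_n\ge k)\ge c\,(1\wedge\Psi(n,k))\big)\ge c.$$

*Proof.* By increasing $k$, we may assume that $k\equiv n\pmod2$ and $z=z(n,k)\in[0,2n^{1/4}]$. Let $N=\lfloor\varepsilon n\rfloor$ with $\varepsilon$ small, and fix $A$ with $A\sqrt N\ge(A'+1)\sqrt n$. Call a bridge of duration $n$ and height $k$ **good** if:

- its first $N$ blocks satisfy Lemma 5(2) with the plus sign and parameter $z$;
- its last $N$ blocks, reversed, satisfy Lemma 5(2) with the minus sign and parameter $0$;
- each of these two parts has duration at most $n/4$;
- the middle part satisfies the restrictions in Lemma 6.

The third condition removes only exponentially small probability. Any choice of the two end parts leaves a middle height and duration to which Lemma 6 applies. Hence $W(\text{good})\ge c(1+z)n^{-3/2}$, and (5) gives
$$\mathsf m:=m^n\mathbb P^*(\text{good})\ge c\psi(z).$$

Along a good bridge,
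$$z(n-j,k-|x_j|)=z+V(j)-\tfrac32\log\tfrac{n+1}{n-j+1}\ge V(j)-V(n).$$
Suppose that time $j$ lies in the $i$-th block counted from the nearer end. Use the equality in the first part of the bridge and the inequality elsewhere. This gives
$$z(n-j,k-|x_j|)\ge i^{1/7}-Ci^{1/8}.$$

That block has duration at most $Ki^{1/8}$. Vertices in blocks whose indices differ by $l$ are at distance at least $l$, so $\sum_yq^{d(x_j,y)}\le Ci^{1/8}$. By (12), for every good $\gamma$,
$$\sum_{j<n}\mathbb E[u_{n-j}(x_j)\mid\gamma]\le C,\qquad\mathbb E[u_n(o)\mid\gamma]\le C\psi(z).$$

Let $Y(\omega)$ be the right side of (1) for the killed process, restricted to good bridges. Jensen's inequality gives $\mathbb EY\ge c\,\mathsf m$. Since $Y\le u_n(o)$,
$$\mathbb EY^2\le m^n\mathbb E^*[u_n(o);\text{good}]\le C\psi(z)\mathsf m\le C\mathsf m^2.$$
The Paley–Zygmund inequality completes the proof. ∎

### 5.3 Tightness for almost every tree

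Steps 1 and 2 apply to both the original and the killed process. For an integer $y\ge0$, put
$$k=\lceil vn-\tfrac3{2\theta}\log(n+1)\rceil+y,\qquad H_n(y)=\{M_n\ge k\}.$$

Let $\mathcal F_\ell$ be generated by the offspring numbers below level $\ell$. Let $\mathcal L_\ell$ be the set of particles that are the first in their lineage to reach level $\ell$. For $w\in\mathcal L_\ell$, of generation $|w|$, put $V(w)=\theta(v|w|-\ell)$. Define the $\mathcal F_\ell$-measurable variable
$$\Delta_\ell(y)=E_\omega\Big[1\wedge\sum_{w\in\mathcal L_\ell,\ |w|\le\ell^2}\psi(V(w)+\theta y)\Big].$$

**Step 1: comparison with a quantity independent of $n$.** There is a deterministic sequence $\eta_\ell\to0$ such that, for $n\ge n(y)$ and $1\le\ell\le n^{1/9}$,
$$c\Delta_\ell(y)\le\mathbb P(H_n(y)\mid\mathcal F_\ell)\le C\Delta_\ell(y)+\eta_\ell.\tag{13}$$
The constants do not depend on $y$.

Condition on $\mathcal F_\ell$ and on the process stopped at $\mathcal L_\ell$. The subtrees at level $\ell$ remain i.i.d. with law GW. For $|w|\le\ell^2$,
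$$z(n-|w|,k-\ell)=V(w)+\theta y+O(1).$$

For the lower bound, let $p_w$ be the quenched probability that the killed process started by $w$ realizes $H_n(y)$. Given also $\omega$, the event has probability at least $\frac12(1\wedge\sum p_w)$.

Put $a_w=1\wedge\psi(V(w)+\theta y)$. By Proposition 8, each event $G_w=\{p_w\ge ca_w\}$ has conditional probability at least $c$. The lower bound follows by averaging the inequality
$$1\wedge\sum a_w\mathbf 1_{G_w}\ge\Big(1\wedge\sum a_w\Big)\frac{\sum a_w\mathbf 1_{G_w}}{\sum a_w}.$$

For the upper bound, let $|x|=\ell$. Decomposing a successful lineage at its last visit to level $\ell$ gives
$$u_j(x)\le\sum_{r\le j}m^r\sum_{|x'|=\ell}P_x(T_{x'}\le r)\,P^*_{\omega_{x'}}(M_{j-r}\ge k-\ell).$$
The hitting probability does not depend on $\omega_{x'}$, and its sum over $x'$ is at most $r+1$. By Proposition 7, (11) and $me^{-\theta v}=s<1$,
$$\mathbb E[u_j(x)\mid\mathcal F_\ell]\le C\Psi(j,k-\ell).\tag{14}$$

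So the particles with $|w|\le\ell^2$ contribute at most $C\Delta_\ell(y)$. By (11) and (14), the others contribute at most
$$\eta_\ell=Ce^{\theta\ell}\sum_{t>\ell^2}(t+1)^{5/2}s^t.$$
This proves (13). Taking $\ell=1$ in (14) also gives $\mathbb P(H_n(y))\le C\psi(\theta y)$ for large $n$.

**Step 2: concentration.** With $\ell=\lfloor n^{1/9}\rfloor$,
$$P_\omega(H_n(y))-\mathbb P(H_n(y)\mid\mathcal F_\ell)\to0\quad\text{almost surely}.\tag{15}$$

For $|x|=\ell$, let $\Lambda_x$ be the quenched probability that some lineage realizing $H_n(y)$ visits $x$. The probability that some such lineage avoids $x$ does not depend on $\omega_x$, and it differs from $P_\omega(H_n(y))$ by at most $\Lambda_x$. By the Efron–Stein inequality, the mean square of the difference in (15) is at most $\mathbb E\sum_x\Lambda_x^2$.

We have two bounds:
$$\Lambda_x\le m^nP_o(T_x<n,\ |S_n|\ge k),\qquad\Lambda_x\le\sum_{r\le n}m^rP_o(T_x=r)u_{n-r}(x).$$
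Let $\gamma$ have duration $n$, with $x\in R(\gamma)$. The second bound, together with (6), (11) and (12), gives $\mathbb E[\Lambda_x\mid\gamma]\le Cnq^\ell$. Using the first bound for the other factor,
$$\mathbb E\sum_x\Lambda_x^2\le Cn^2q^\ell\,m^n\mathbb P(|S_n|\ge k).$$

A last-visit decomposition at $o$ and (3) give $\mathbb P(|S_n|\ge k)\le ns^{-n}e^{-\theta(k-1)}$. The mean square is therefore at most $Cn^5q^\ell$. This is summable, which proves (15).

**Step 3: the upper tail.** Consider the original process. For fixed $n$, the middle term of (13) is a martingale in $\ell$. Apply Doob's inequality and let $n\to\infty$:
$$\mathrm{GW}\big(\sup_\ell\Delta_\ell(y)>\delta\big)\le C\psi(\theta y)/\delta.$$
By monotonicity in $y$, $\sup_\ell\Delta_\ell(y)\to0$ almost surely as $y\to\infty$. Now (13) and (15) give
$$\lim_{y\to\infty}\limsup_nP_\omega(H_n(y))=0\quad\text{almost surely}.$$

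**Step 4: the lower tail.** Consider the killed process with $y=0$. By Proposition 8, $\mathbb P^*(H_n(0))\ge c_1>0$ for large $n$. Choose $\delta>0$ and $\ell_1$ such that $C\delta+\eta_\ell\le c_1/2$ for $\ell\ge\ell_1$.

Stop the martingale at the first $\ell\ge\ell_1$ with $\Delta_\ell(0)<\delta$, or at $\lfloor n^{1/9}\rfloor$. Using (13) and letting $n\to\infty$,
$$\mathrm{GW}\big(\inf_{\ell\ge\ell_1}\Delta_\ell(0)\ge\delta\big)\ge c_1/2.$$
On this event, (13) and (15) give $\liminf_nP^*_\omega(H_n(0))\ge c\delta$. Lemma 1 completes the proof of (c). ∎

## 6. Proof of (a) and (b)

Here $\lambda>\nu$, $\mathbb E\kappa^2<\infty$ and $e^\theta=\lambda/\nu$. The martingale $Z_k/\nu^k$ is bounded in $L^2$ and has an almost surely positive limit. Put $\alpha=0$ in case (a) and $\alpha=1/2$ in case (b).

The walk is reversible for $\pi(o)=\kappa_o$ and $\pi(x)=\lambda^{-|x|}(\lambda+\kappa_x)$. Consequently,
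$$P_x(|S_j|\ge k)\le C_\omega\lambda^{|x|}e^{-\theta k}.\tag{16}$$
For $|x|=\ell\ge1$, reversibility also gives
$$P_o(S_{t-1}=x_-,\,S_t=x)=\kappa_o^{-1}\lambda^{1-\ell}P_{x_-}(S_{t-1}=o).\tag{17}$$
Finally, suppose $B(\omega)\ge0$ is at most the sum of $P^*_\omega(\gamma)$ over bridges of height $h$. By (4), $B\le Z_h\lambda^{-h}$, so
$$\mathbb EB^2\le Ce^{-2\theta h}.\tag{18}$$

### 6.1 The upper tail

In case (a), (16) gives $P_\omega(M_n\ge vn+y)\le C_\omega e^{-\theta y}$.

In case (b), let $B_h(\omega)$ be the sum of $P^*_\omega(\gamma)$ over bridges of height $h$ such that $V(\tau-i)-V(\tau)\ge-2\log(1+i)$ for all $i$. Apart from exponentially small weight, a bridge of height $h$ has at least $\varepsilon h$ blocks. Lemma 5(1) therefore gives $\mathbb EB_h\le Ce^{-\theta h}/\sqrt h$.

Let $\ell=\lceil3\log h/\log\nu\rceil$ and
$$\Gamma_h=\lambda^{-\ell}\sum_{|x|=\ell}B_{h-\ell}(\omega_x).$$
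Given $\mathcal F_\ell$, the variable $e^{\theta h}\Gamma_h$ has mean at most $CZ_\ell\nu^{-\ell}/\sqrt h$. By (18), its conditional variance has expectation at most $C\nu^{-\ell}\le Ch^{-3}$. Chebyshev's inequality and Borel–Cantelli give, almost surely for large $h$,
$$\Gamma_h\le C_\omega e^{-\theta h}/\sqrt h.$$

Use the barrier with $\rho=2$ and $k=\lceil vn-\frac1{2\theta}\log n\rceil+y$, where $y\ge0$. For large $n$ we have $g(0)>0$.

Consider a first crossing at time $j\ge n/2$, at height $h=\lceil g(j)\rceil\ge cn$. Split the path at its last step from level $\ell-1$ to level $\ell$. By (9) and (17), such a crossing has probability at most $\lambda\Gamma_h$. For $j<n/2$, use (16). By (10),
$$P_\omega(M_n\ge k)\le C_\omega e^{-\theta y}\Big(\sum_{j<n/2}\frac{\sqrt n}{(n-j+1)^2}+\sum_{n/2\le j\le n}\frac1{(n-j+1)^2}\Big)\le C_\omega e^{-\theta y}.$$

### 6.2 The lower tail

Choose $k=vn-\frac\alpha\theta\log n+O(1)$ with $k\equiv n\pmod 2$. Put $r=2\lceil n^{1/4}\rceil$ and $h=k-\ell$, where
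$$\ell=\Big\lfloor\frac{\log n}{5\log\lambda}\Big\rfloor\ \text{ in case (a)},\qquad\ell=\Big\lceil\frac{3\log n}{\log\nu}\Big\rceil\ \text{ in case (b)}.$$

In both cases $\max_{|x|\le\ell}\Sigma(x)\le C_\omega n^{1/5}$. In (a), this follows from $\Sigma(x)\le\lambda^{|x|}\Sigma(o)$. In (b), it follows from the moments of $\Sigma$ and Borel–Cantelli. By (4),
$$\max_{|x|\le\ell}E_xT_o=o(r).\tag{19}$$

**Good bridges.** Number the blocks of a bridge from its end. Put $U_i=-(\xi_1+\dots+\xi_i)$ and
$$\Phi=\sum_{i,i'}\tau_i\tau_{i'}q^{|i-i'|}(1+t_i)^2e^{-U_i+2\theta\tau_i}.$$
Call a bridge good if it has height $h$, duration at most $n-2r$, and $\Phi\le K'$. We claim that, for a suitable constant $K'$ and large $n$,
$$W(\text{good})\ge cn^{-\alpha}.\tag{20}$$
Note first that, by (4), the partial sums of the block heights hit any given positive integer with probability at least $1-1/\lambda$.

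In case (a), $U$ has positive drift and $\tau_i=o(i)$ almost surely. So $\Phi$ is finite for the infinite block sequence. The ratio of duration to height tends to $1/a_c<1/v$. This gives (20).

In case (b), impose Lemma 5(2) with $z=0$ on the first $N=\lfloor\varepsilon n\rfloor$ blocks. Discard the exponentially unlikely event that their total height exceeds $h/2$. For large $A$, with conditional probability bounded below, all of the following hold:

- the total height subsequently hits $h$;
- $U_i\ge A\sqrt N/2$ for $N\le i\le n$, by Kolmogorov's inequality;
- $\tau_i\le i^{1/8}$ for $N<i\le n$.

Then $\Phi\le C$ and $h-v\tau\ge c\sqrt n$, so $\tau\le n-2r$. This proves (20).

Let $u_j^*(x)=P_x^*(M_j\ge h)$. By (4), $\bar u(j,l)\le m^je^{-\theta l}$ for all $l$. So (7) gives
$$\mathbb E[u_j^*(x)\mid\gamma]\le C(j+1)^2e^{\theta(vj-h+|x|)}\sum_{y\in R(\gamma)}q^{d(x,y)}.$$
For a bridge of height $h$, it follows that $\sum_{j<\tau}\mathbb E[u^*_{\tau-j}(x_j)\mid\gamma]\le C\Phi$. Define
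$$B(\omega)=\sum_{\gamma\text{ good}}P_\omega^*(\gamma)\exp\Big(-C_0\sum_{j<\tau}u^*_{\tau-j}(x_j)\Big).$$
Jensen's inequality and (20) give $\mathbb EB\ge cn^{-\alpha}e^{-\theta h}$.

A sum of $Z$ independent copies of a nonnegative variable $B$ is below half its mean with probability at most $\exp(-Z(\mathbb EB)^2/(8\mathbb EB^2))$. For $Z=Z_\ell$, (18) bounds this by $\exp(-cZ_\ell n^{-2\alpha})$. By Borel–Cantelli, almost surely for large $n$,
$$\lambda^{-\ell}\sum_{|x|=\ell}B(\omega_x)\ge c_\omega n^{-\alpha}e^{-\theta k}\ge c_\omega m^{-n}.\tag{21}$$

**Applying (1).** Use the time horizon $n-r$. For each vertex $x$ at level $\ell$ and each good bridge of duration $\tau$, keep the paths that:

- stay below height $n^{1/5}$ until time $t=n-r-\tau$;
- step from $x_-$ to $x$ at time $t$;
- then follow the bridge in $\omega_x$.

These sets of paths are disjoint. We have $t\ge r$ and $t\equiv\ell\pmod2$. Positive recurrence gives $\inf_jP_o(S_{2j}=o)>0$. So, by (17) and (19), the entrance at time $t$ has probability at least $c_\omega\lambda^{-\ell}$. By (16), the height restriction removes only $o(\lambda^{-\ell})$.

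If $|x'|\le n^{1/5}$, then (16) gives, for large $n$ and every $j$,
$$m^{n-r}P_{x'}(|S_j|\ge k)\le C_\omega\sqrt n\,m^{-r}\lambda^{n^{1/5}}\le1/n.$$
So before time $t$, each term in the exponent of (1) is at most $1/n$. From time $t$ on, it exceeds the corresponding $u^*$ term by at most $1/n$, because a lineage leaving $\omega_x$ must visit $x_-$. Thus (1) and (21) give
$$P_\omega(M_{n-r}\ge k)\ge c_\omega m^{-r}.$$

The number of particles at $o$ at time $r$ has mean at least $c_\omega m^r$ and second moment at most $Cm^{2r}$. By Paley–Zygmund and the branching property, $\liminf_nP_\omega(M_n\ge k)>0$.

Finally, by recurrence, every particle has a descendant at $o$. Since the population tends to infinity, the process contains arbitrarily many independent copies of itself, started at finite times. This gives tightness of the lower tail and proves (a) and (b). ∎

## 7. Proof of (d) and (e)

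A particle of generation $n$ whose lineage has made $j$ down-steps is at height $n-2j$. In particular, $n-M_n$ is nondecreasing. Put $\varrho=m\zeta$ and $q_0=1/((1+\lambda)\zeta)<1$.

In the killed process, call the set of particles with no down-step the **cluster**. Let $N_x$ count its particles at $x$, and put
$$Y_i=\sum_{|x|=i}N_x,\qquad Q_i=\mathbb E^*\sum_{|x|=i}N_x^2.$$
For a child $x'$ of $x$,
$$\mathbb E^*[N_{x'}^2\mid N_x,\kappa_x]\le\Big(\frac{mN_x}{\lambda+\kappa_x}\Big)^2+\frac{CN_x}{\lambda+\kappa_x}.$$
Therefore $Q_{i+1}\le q_0\varrho^2Q_i+C\varrho^i$. Also, $Y_i/\varrho^i$ is an annealed martingale whose increment after time $i$ has variance at most $CQ_i\varrho^{-2i}$.

**Proof of (e).** If $\varrho>1$, these variances are summable, so the cluster survives with positive probability. By Lemma 1(2), $n-M_n$ is almost surely bounded, and hence eventually constant. ∎

From now on $\varrho=1$. Then $Q_i\le C$ and $\mathbb E^*Y_i^2\le C(i+1)$.

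We need one fact about recursions. If $a_i\in[0,1]$ and $a_{i+1}\le\varphi(\zeta a_i)+\delta$, then
$$a_i\le C(\sqrt\delta+1/i).\tag{22}$$
Indeed, $\varphi(\zeta a)\le a-ca^2$ for some $c\le1/2$. Hence $e_i=(a_i-\sqrt{\delta/c})^+$ satisfies $e_{i+1}\le e_i-ce_i^2$.

Jensen's inequality and (22) give the upper bound in
$$\mathbb P^*(Y_i>0)\asymp1/i.\tag{23}$$
The second moment of $Y_i$ gives the lower bound.

### 7.1 The lower bound on $M_n$ in (d)

Call $x$ a **seed site** if both of the following hold:

- no grandchild of $x$ is occupied by the cluster;
- some cluster particle at $x$ has a line of descent $x\to x'\to x\to x'\to x''$, where $x'$ is a child of $x$ and $x''$ is a child of $x'$.

For each seed site, choose one such final particle and call it a seed. Finding the seeds reveals offspring numbers only at vertices occupied by the cluster. The seeds sit at distinct unoccupied children of occupied vertices, so their subtrees are disjoint and unexplored.

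Repeat the construction from each seed. Under $\mathbb P^*$ this gives a Galton–Watson process $(G_j)$, whose generation $j$ consists of particles with $j$ down-steps.

Given the cluster up to level $i$, a vertex at that level with $1\le N_x\le K$ is a seed site with probability at least $c_K>0$. The expected number of such vertices is at least $(1-Q_i/K)/K$, which is bounded below for a fixed large $K$. So the number $\Xi_n$ of seed sites at levels in $[n,2n)$ satisfies
$$\mathbb E^*\Xi_n\ge cn,\qquad\mathbb E^*\Xi_n^2\le Cn^3,\qquad\mathbb P^*(\Xi_n>0)\le C/n.$$
Paley–Zygmund, conditionally on $\Xi_n>0$, gives $\mathbb P^*(\Xi_n\ge cn^2)\ge c/n$. Thus $\mathbb P^*(G_1\ge t)\ge ct^{-1/2}$ for $t\ge1$. For large $N$, it follows that
$$\mathbb P^*\big(G_{j+1}<N^2/(\log N)^4\mid G_j=N\big)\le e^{-c(\log N)^2}.$$
Starting from a large value of $G_1$, we conclude that with positive probability $\log G_j\ge c2^j$ for all $j\ge1$.

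On this event, (23) and Borel–Cantelli show that for all large $j$, some seed of generation $j$ has a cluster surviving at least $\sqrt{G_j}$ steps. Hence $n-M_n\le2j$ for all $n\le\exp(c2^{j-1})$. By Lemma 1(2), almost surely
$$n-M_n\le2\log_2\log n+O(1).$$

### 7.2 The upper bound on $M_n$ in (d)

We return to the original process. Fix an integer $D$ and a positive multiple $N$ of $4$. In this subsection put $n_j=N^{2^j}$ for $j\ge0$.

Consider a particle at $x$, in generation $t\le n_j$, whose lineage has made $j$ down-steps. Let $f_t^j(x)$ be the quenched probability that, for some $i\in[j,D]$, it has a descendant in generation $n_i$ with at most $i$ down-steps in total. Set $f^{D+1}=0$.

We take suprema of $\mathbb E[f_t^j(x_t)\mid\gamma]$ over explored paths $\gamma$ with $j$ down-steps, with $\sup\emptyset=0$:

- $a_t^j$ is the supremum over paths of duration $t\ge1$ that end at a new vertex;
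- $\beta_j$ is the supremum over all paths of duration $1\le t\le n_j/4$.

Use the first-step equation, Jensen's inequality and $\varphi(p+p')\le\varphi(p)+mp'$. Since $n_j\le n_{j+1}/4$, they give
$$a_t^j\le\varphi(\zeta a_{t+1}^j)+m\beta_{j+1}\qquad(t<n_j).$$
By (22), $a_t^j\le C(\sqrt{\beta_{j+1}}+1/n_j)$ for $t\le n_j/2$.

Now take any path in the definition of $\beta_j$. Its range has at most $j+1$ vertices at each level. Since $m/(1+\lambda)=q_0$, the expected number of descendants of its endpoint that make $i$ consecutive up-steps inside $R(\gamma)$ is at most $C(j+1)q_0^i$.

If the path does not already end at a new vertex, a successful lineage must do one of three things: make $n_j/4$ such steps, step up to a new vertex before then, or step down before then. Summing these contributions gives
$$\beta_j\le C(j+1)\big(\sqrt{\beta_{j+1}}+1/n_j\big).$$
Since $\beta_{D+1}=0$ and $n_{j+1}=n_j^2$, backward induction gives $\beta_j\le C'(j+1)^2/n_j$, uniformly in $D$ and $N$.

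The initial particle therefore succeeds with annealed probability at most $m\beta_0\le C/N$. Letting $D\to\infty$,
$$\mathbb P\big(n_j-M_{n_j}\le2j\text{ for some }j\ge0\big)\le C/N.$$
So almost surely there is an $N$ such that $n_j-M_{n_j}>2j$ for all $j$. By monotonicity, $n-M_n\ge2\log_2\log n-O(1)$. This proves (d) and completes the proof of the Theorem. ∎
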